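# Multidrop lines and the stabilizer rank of magic states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $n$ copies of the magic state $|T\rangle$ have stabilizer rank $O(2^{0.3953n})$. The best previous bound was $O(3^{n/4})=O(2^{0.39624\ldots n})$, due to Qassim, Pashayan and Gosset (2021), who asked whether it can be improved. For an arbitrary single-qubit state we lower the exponent from $1/2$ to $0.3957$. For the face-centre magic state we lower it from $3/8$ to $0.3736$. The proofs develop an idea of Christandl, Gesmundo and Jensen: if rank drops at several points of a line, then tensor powers of other points on that line become cheaper.

## 1. The problem and the results

The *stabilizer rank* $\chi(v)$ of $v\in(\mathbb C^2)^{\otimes n}$ is the least number of stabilizer states whose span contains $v$. The same definition applies to a subspace, such as the symmetric subspace $\mathrm{Sym}^n$. We do not normalize vectors. Put
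$$T=|0\rangle+e^{i\pi/4}|1\rangle,\qquad F=(1+\sqrt3)|0\rangle+(1+i)|1\rangle .$$
The growth of $\chi(T^{\otimes n})$ governs the cost of simulating a Clifford circuit with $n$ additional $T$ gates by stabilizer decomposition [BSS, BG].

**Previous results.**

- For $T$, the exponent $0.468$ of Bravyi, Smith and Smolin [BSS] was lowered to $0.463$ by Kocia [K], and then to $\frac14\log_2 3=0.39624\ldots$ by Qassim, Pashayan and Gosset [QPG]. To my knowledge this has remained the record; see [LR].
- For an arbitrary qubit $\psi$, the best exponent was $1/2$ [QPG]. Lovitz and Steffan [LS] study this quantity as the *generic stabilizer rank*.
- For $F$, Bevins [B] recently lowered the exponent from $\frac14\log_2 3$ to $3/8$. That construction is specific to $F$.
- In the other direction, a recent preprint [E] gives the lower bound $2^{0.0656n}$ for products of non-stabilizer states.

**New results.**

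**Theorem 1.** $\chi(T^{\otimes n})=O(2^{0.3953n})$.

**Theorem 2.** $\chi(\mathrm{Sym}^n)=O(2^{0.3957n})$. In particular, a single family of $O(2^{0.3957n})$ stabilizer states spans $\psi^{\otimes n}$ for every $\psi\in\mathbb C^2$.

**Theorem 3.** $\chi(F^{\otimes n})\le 63^{n/16+o(n)}=O(2^{0.3736n})$.

Theorem 1 also answers the open question on linear codes with which [QPG] ends (Section 7). The proofs of Theorems 1 and 2 are self-contained. Theorem 3 uses an identity from [B].

**Method.** Christandl, Gesmundo and Jensen [CGJ, Lemma 4.1] showed that a line containing a rank-one point and two further points of lower-than-generic border rank forces strict submultiplicativity under tensor powers. They also bounded asymptotic rank by interpolation along curves [CGJ, Proposition 6.2]. Related uses of interpolation appear in [KM] and [CHNVZ].

We combine the two ideas in a lemma that lets rank drops of different depths add up (Section 2). We then construct a line through $\psi^{\otimes5}$ with many drops (Sections 3 and 4). All but one of these drops come from a three-term decomposition, and together they recover the exponent $\frac14\log_23$. The remaining drop comes from a linear relation among five stabilizer encoders, and it gives the improvement.

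## 2. A multidrop lemma with multiplicities

A *stabilizer vector* is a scalar multiple of a stabilizer state. Call a linear map *free* if it is a scalar multiple of a composition of Clifford unitaries, appending qubits $|0\rangle$, and applying $\langle0|$ to qubits. Free maps are closed under composition and tensor product. They send stabilizer vectors to stabilizer vectors (possibly zero), so they do not increase $\chi$.

Let $\rho(v)=\lim_n\chi(v^{\otimes n})^{1/n}$. For a vector-valued polynomial $f(z)=\sum_j f_jz^j$ and $0<s\le1$, define
$$W_s(f)=\sum_j\chi(f_j)s^j,\qquad w_s(f)=\lim_{n\to\infty}W_s(f^{\otimes n})^{1/n}.$$
Both $\chi$ and $W_s$ are subadditive under sums and submultiplicative under tensor products. The limits therefore exist by Fekete's lemma.

**Lemma 4.**

1. $w_s(f^{\otimes k})=w_s(f)^k$.
2. $w_s(Ef)\le w_s(f)$ for every free map $E$.
3. If the scalar polynomial $c(z)$ is divisible by $z^d$, then $w_s(cf)\le s^dw_s(f)$.
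4. $w_s(f+g)\le w_s(f)+w_s(g)$.

*Proof.* Parts 1 and 2 are immediate. Part 3 follows from
$$W_s(c^nf^{\otimes n})\le(n\deg c+1)\,s^{dn}\,W_s(f^{\otimes n}).$$

For part 4, fix $\varepsilon>0$. There is a constant $K$ such that $W_s(f^{\otimes j})\le K(w_s(f)+\varepsilon)^j$ for all $j\geq 0$, and likewise for $g$. Each term in the expansion of $(f+g)^{\otimes n}$ is a qubit permutation of some $f^{\otimes j}\otimes g^{\otimes(n-j)}$. The binomial theorem gives
$$W_s((f+g)^{\otimes n})\le K^2\,(w_s(f)+w_s(g)+2\varepsilon)^n .$$
Take $n$-th roots, and then let $\varepsilon\to0$. ∎

Consider a parametrized line $L(\lambda)=P+\lambda Q$. Its local expansions are
$$L_\lambda(z)=L(\lambda)+zQ\quad(\lambda\in\mathbb C),\qquad L_\infty(z)=Q+zP .$$

**Lemma 5 (multidrop with multiplicities).** Let $\lambda_1,\dots,\lambda_\ell\in\mathbb C\cup\{\infty\}$ be distinct. Let $s_j\in(0,1]$, and let $m_j\ge0$ satisfy $\sum_jm_j\ge1$. Then every $p\in\operatorname{span}(P,Q)$ satisfies
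$$\rho(p)\le\max_j\; w_{s_j}(L_{\lambda_j})\,s_j^{-m_j}.$$

*Proof.* Fix $n$. For $0\le d\le\lfloor m_jn\rfloor$, let $v_{j,d}$ be the coefficient of $z^d$ in $L_{\lambda_j}(z)^{\otimes n}$.

Suppose a linear functional $\varphi$ vanishes on all the $v_{j,d}$. The expression $\varphi((\mu P+\lambda Q)^{\otimes n})$ is a binary form of degree $n$ in $(\mu,\lambda)$. It vanishes to order at least $\lfloor m_jn\rfloor+1$ at the point $\lambda/\mu=\lambda_j$. These orders sum to more than $n$, so the form is identically zero. In particular $\varphi(p^{\otimes n})=0$.

Thus $p^{\otimes n}$ lies in the span of the $v_{j,d}$. Since $s_j^{\,d-m_jn}\ge1$ for $d\le m_jn$,
$$\chi(p^{\otimes n})\le\sum_{j,d}\chi(v_{j,d})\le\sum_j s_j^{-m_jn}\,W_{s_j}\big(L_{\lambda_j}^{\otimes n}\big).$$
Take $n$-th roots and let $n\to\infty$. ∎

We next bound the cost of a single qubit. Write $\psi_t=(1,t)=|0\rangle+t|1\rangle$. Let $D^n_j=\sum_{|x|=j}|x\rangle$, where $|x|$ is the Hamming weight of $x\in\mathbb F_2^n$. These vectors form a basis of $\mathrm{Sym}^n$, and $\psi_t^{\otimes n}=\sum_jt^jD_j^n$. Define
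$$h(s)=w_s(\psi_z)=\lim_n\Big(\sum_j\chi(D_j^n)s^j\Big)^{1/n},\qquad y=h(1).$$
Note that $1\le h(s)\le 1+s$.

**Lemma 6.**

1. For all $u,u'\in\mathbb C^2$, we have $w_s(u+zu')\le y$.
2. If $u$ is a nonzero stabilizer vector, then $w_s(u+zu')\le h(s)$.
3. For transcendental $t$, we have $\rho(\psi_t)=y=\lim_n\chi(\mathrm{Sym}^n)^{1/n}$.

*Proof.* (1) Each of the $n+1$ coefficients of $(u+zu')^{\otimes n}$ is symmetric. Each therefore has rank at most $\sum_j\chi(D_j^n)$.

(2) After a Clifford unitary and a rescaling, $u=|0\rangle$. The coefficient $f_d$ of $z^d$ in $(u+zu')^{\otimes n}$ then lies in the span of $D_0^n,\dots,D_d^n$. Hence $s^d\chi(f_d)\le\sum_{j\le d}s^j\chi(D_j^n)$. Summing over $d$ gives
$$W_s((u+zu')^{\otimes n})\le(n+1)W_s(\psi_z^{\otimes n}).$$

(3) Every stabilizer state is proportional to a vector with entries in $\{0,\pm1,\pm i\}$. A span $U$ of stabilizer states is therefore cut out by linear equations over $\mathbb Q(i)$. If $U$ contains $\sum_jt^jD_j^n$ and $t$ is transcendental, then each of these equations vanishes on every $D_j^n$. So $\chi(\psi_t^{\otimes n})=\chi(\mathrm{Sym}^n)$. Finally,
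$$\chi(\mathrm{Sym}^n)\le\sum_j\chi(D_j^n)\le(n+1)\chi(\mathrm{Sym}^n).\qquad∎$$

## 3. Identities on five qubits

Let $K\subseteq\mathbb F_2^5$ be an affine subspace, and let $q$ be a polynomial of degree at most two over $\mathbb F_2$. For $u=(u_0,u_1)\in\mathbb C^2$ put
$$E_{K,q}\,u=\sum_{x\in K}(-1)^{q(x)}\,u_{|x|\bmod2}\,|x\rangle .$$
This map is free. To implement it, append the stabilizer vector $\sum_{x\in K}(-1)^{q(x)}|x\rangle$, add the parity of $x$ to the input qubit with CNOT gates, and apply $\langle0|$ to the input qubit.

We use five maps of this kind.

| Map | Scalar factor | $K$ | $q$ |
|---|---|---|---|
| $A$ | $1$ | $\mathbb F_2^5$ | $0$ |
| $B$ | $1$ | $\mathbb F_2^5$ | $\sum_{j<l}x_jx_l$ |
| $C$ | $-4$ | $\{00000,11111\}$ | $0$ |
| $M$ | $1$ | $x_4=x_5=1+x_1+x_2+x_3$ | $0$ |
| $N$ | $1$ | $x_1=x_2=x_3$ | $1+x_4+x_5$ |

Writing $D_j=D_j^5$, the first three are
$$\begin{aligned}
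Au&=u_0(D_0+D_2+D_4)+u_1(D_1+D_3+D_5),\\
Bu&=u_0(D_0-D_2+D_4)+u_1(D_1-D_3+D_5),\\
Cu&=-4u_0D_0-4u_1D_5 .
\end{aligned}$$

**Lemma 7.** For every $t$,
$$4\psi_t^{\otimes5}=2t(1+t^2)\,A(t,1)+2t(1-t^2)\,B(-t,1)-(1-t^4)\,C(1,-t).\tag{1}$$
Moreover,
$$A+B+C=2(M+N).\tag{2}$$

*Proof.* On $D_0,\dots,D_5$, the first two terms on the right of (1) together have coefficients
$$4t^4,\quad 4t,\quad 4t^2,\quad 4t^3,\quad 4t^4,\quad 4t.$$
The third term adds $4(1-t^4)D_0-4t(1-t^4)D_5$. This proves (1).

For (2), first note that
$$(A+B+C)u=2u_0(D_4-D_0)+2u_1(D_1-D_5).$$
From the table,
$$\begin{aligned}
M|0\rangle&=|01111\rangle+|10111\rangle+|11011\rangle+|00011\rangle,\\
N|0\rangle&=|11101\rangle+|11110\rangle-|00000\rangle-|00011\rangle,\\
M|1\rangle&=|10000\rangle+|01000\rangle+|00100\rangle+|11100\rangle,\\
N|1\rangle&=|00010\rangle+|00001\rangle-|11111\rangle-|11100\rangle .
\end{aligned}$$
So $(M+N)|0\rangle=D_4-D_0$ and $(M+N)|1\rangle=D_1-D_5$. ∎

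Identity (1) is the known expansion of $\psi^{\otimes5}$ in the fifth powers of the six one-qubit stabilizer states [BBC+], with antipodal states grouped in pairs. It extends to all $t$ the type of partial decomposition that Kissinger, van de Wetering and Vilmart [KWV] found for $T^{\otimes5}$.

**Proposition 8.** For $0<s\le1$ and $n\geq1$,
$$h(s)\le(1+2s)^{1/4},\qquad \chi(\mathrm{Sym}^n)\le2\cdot3^{\lceil(n-1)/4\rceil}.$$

*Proof.* The inputs $(t,1)$, $(-t,1)$ and $(1,-t)$ in (1) are $X\psi_t$, $XZ\psi_t$ and $Z\psi_t$, where $X$ and $Z$ are the Pauli matrices. Set $t=z$ in (1). Lemma 4 gives
$$h(s)^5\le s\,h(s)+s\,h(s)+h(s),$$
which is the first claim.

Applying (1) $j$ times puts $\psi_t^{\otimes(4j+1)}$ in the span of $3^j$ vectors $E\psi_t$, where the maps $E$ are free and independent of $t$. The $2\cdot3^j$ stabilizer vectors $E|0\rangle$ and $E|1\rangle$ therefore span a space containing $\mathrm{Sym}^{4j+1}$. Surplus qubits are removed by applying $\langle0|$. ∎

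## 4. The line

Assume $t\ne0$ and $t^4\ne1$. Put
$$\psi=(1,t),\qquad\psi'=(1,-t),\qquad k=\frac{1+t^2}{1-t^2},$$
$$P=(A+B+C)\psi',\qquad Q=kA\psi+k^{-1}B\psi .$$
Our line is
$$L(\lambda)=P+\lambda Q=A(\psi'+\lambda k\psi)+B(\psi'+\lambda k^{-1}\psi)+C\psi'.\tag{3}$$
Direct calculation gives
$$-(1-t^4)(\psi'-k\psi)=2t(1+t^2)\,(t,1),$$
$$-(1-t^4)(\psi'-k^{-1}\psi)=2t(1-t^2)\,(-t,1).$$
So (1) says that $4\psi^{\otimes5}=-(1-t^4)L(-1)$. In particular, $\psi^{\otimes5}\in\operatorname{span}(P,Q)$.

Each of the three terms in (3) has asymptotic rank at most $y$. We now list the points where the resulting bound $3y$ drops. All the estimates use Lemmas 4 and 6.

**The point $0$.** By (2), $L_0(z)=2M\psi'+2N\psi'+zkA\psi+zk^{-1}B\psi$. Hence
$$w_s(L_0)\le(2+2s)\,y.\tag{4}$$

**The point $\infty$.** Here $L_\infty(z)=A(k\psi+z\psi')+B(k^{-1}\psi+z\psi')+zC\psi'$. Hence
$$w_s(L_\infty)\le(2+s)\,y.\tag{5}$$

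**Points where an input is a stabilizer vector.** The vector $\psi'+\sigma\psi=(\sigma+1,\;t(\sigma-1))$ is never zero. It is a stabilizer vector exactly when $\sigma$ belongs to
$$\Sigma=\{1,-1\}\cup\Big\{\frac{t+e}{t-e}:e^4=1\Big\}.$$
These are six distinct nonzero numbers, one for each one-qubit stabilizer state.

In (3), the input of $A$ is thus a stabilizer vector for $\lambda\in k^{-1}\Sigma$, and the input of $B$ is one for $\lambda\in k\Sigma$. Therefore
$$w_s(L_\lambda)\le2y+h(s)\qquad\text{for }\lambda\in k^{-1}\Sigma\cup k\Sigma,\tag{6}$$
$$w_s(L_\lambda)\le y+2h(s)\qquad\text{for }\lambda\in k^{-1}\Sigma\cap k\Sigma.\tag{7}$$

**Lemma 9.** If $t$ is transcendental, then $k^{-1}\Sigma\cup k\Sigma$ has twelve elements. If $t=e^{i\pi/4}$, then $k^{-1}\Sigma\cap k\Sigma$ has six elements.

*Proof.* A common element of the two sets gives $k^2=\sigma/\sigma'$ with $\sigma,\sigma'\in\Sigma$. For transcendental $t$, this would be an identity of rational functions of $t$. That is impossible, because $k^2$ has degree four and $\sigma/\sigma'$ has degree at most two.

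For $t=e^{i\pi/4}$ we have $k=i$, so $k^{-1}=-k$. The substitution $e\mapsto t^2/e$ permutes the fourth roots of unity and negates $(t+e)/(t-e)$. Hence $\Sigma=-\Sigma$, and the two sets coincide. ∎

The following observation explains why a gain is to be expected. Replace $y$ and $h$ by the bounds $3^{1/4}$ and $(1+2s)^{1/4}$. The right sides of (5) and (6) then equal $3y$ at $s=1$, with logarithmic derivatives $1/3$ and $1/18$. These are the multiplicities that the points can carry in Lemma 5 at cost $3y$, and $\frac13+\frac{12}{18}=1$ exactly. The point $0$ supplies a surplus of about $0.14$, which we now use to lower the cost.

## 5. Proofs of Theorems 1 and 2

Let $y_0=2^{0.3957}=1.31558\ldots$. Then
$$4\ln y_0>1.0971,\qquad \ln y_0<0.274279 .$$
By Proposition 8,
$$h(0.68)\le2.36^{1/4}<1.2395<0.9422\,y_0.\tag{8}$$
In the two tables below, the last three columns are upper bounds.

**Proof of Theorem 2.** Suppose that $y\ge y_0$, and take $t$ transcendental. By (4), (5), (6), (8) and Lemma 9, we have $w_s(L_\lambda)\le c\,y$ at the following fourteen distinct points.

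| Points | $s$ | $c$ | $m$ | $\ln c$ | $\ln(1/s)$ | $\ln(cs^{-m})$ |
|---|---|---|---|---|---|---|
| $0$ | 0.16 | 2.32 | 0.139 | 0.841568 | 1.832582 | 1.09630 |
| $\infty$ | 0.86 | 2.86 | 0.306 | 1.050822 | 0.150823 | 1.09698 |
| twelve points from (6) | 0.68 | 2.9422 | 0.0463 | 1.079158 | 0.385663 | 1.09702 |

The multiplicities sum to
$$0.139+0.306+12\cdot0.0463=1.0006\ge1.$$
Apply Lemma 5 to $p=\psi_t^{\otimes5}$. By Lemma 6(3), $\rho(p)=y^5$, so $y^5\le e^{1.09702}\,y$. Thus
$$4\ln y\le1.09702<4\ln y_0,$$
a contradiction. Hence $y<y_0$, and Lemma 6(3) gives $\chi(\mathrm{Sym}^n)=O(y_0^n)$. ∎

**Proof of Theorem 1.** Take $t=e^{i\pi/4}$, so that $\psi=T$. We now know that $y<y_0$. By (4), (5), (7), (8) and Lemma 9, we have $w_s(L_\lambda)\le c\,y_0$ at the following eight distinct points.

| Points | $s$ | $c$ | $m$ | $\ln c$ | $\ln(1/s)$ | $\ln(cs^{-m})$ |
|---|---|---|---|---|---|---|
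| $0$ | 0.16 | 2.32 | 0.138 | 0.841568 | 1.832582 | 1.09447 |
| $\infty$ | 0.86 | 2.86 | 0.297 | 1.050822 | 0.150823 | 1.09562 |
| six points from (7) | 0.68 | 2.8844 | 0.0942 | 1.059317 | 0.385663 | 1.09565 |

The multiplicities sum to
$$0.138+0.297+6\cdot0.0942=1.0002\ge1.$$
Lemma 5, applied to $T^{\otimes5}$, gives
$$5\ln\rho(T)\le1.09565+0.274279<1.37<5\cdot0.3953\cdot\ln2 .$$
So $\rho(T)<2^{0.3953}$, which proves the theorem. ∎

## 6. Proof of Theorem 3

For $F$, a finite multidrop identity of the kind used in [CGJ] is enough.

Let $a,b$ be a basis of a two-dimensional space. Put $c=a+b$, $\eta=e^{i\pi/3}$ and $v=a+\eta b$, and note that $\eta^2=\eta-1$. A *word* is a tensor product of the letters $a,b,c$. Let $R_n$ be the least number of words whose span contains $v^{\otimes n}$. This sequence is submultiplicative, so $r=\lim R_n^{1/n}$ exists.

We use two results of Bevins [B, Sections II and III].

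- **(B1)** $\chi(F^{\otimes2n})\le R_n$ for all $n$.
- **(B2)** The tensor $v^{\otimes5}$ has two fifteen-word expansions with exactly six words in common. On each common word, the first coefficient is $\eta$ times the second.

**Step 1: $R_{10}\le189$.** Put $p=v^{\otimes5}$. By (B2), there is a combination $w$ of six words such that $q_0=p-\eta w$ and $q_1=p-w$ are each combinations of nine words. So the line through $p$ and $w$ has three cheap points. We claim that
$$p\otimes p=q_0\otimes q_1+\eta\,w\otimes q_0+q_1\otimes w .$$
On expanding the right side, the mixed terms cancel, and the coefficient of $w\otimes w$ is $\eta-\eta^2-1=0$. Therefore $R_{10}\le81+54+54=189$.

**Step 2: $r^8\le R_{10}/3$.** We use Bevins's substitution together with an averaging argument. Group an optimal expansion by its first letter:
$$v^{\otimes10}=a\otimes U_a+b\otimes U_b+c\otimes U_c .$$
Comparing the coefficients of $a$ and $b$ in the first factor gives
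$$U_a+U_c=v^{\otimes9},\qquad U_b+U_c=\eta v^{\otimes9}.$$
Define a linear map $E$ by $Ea=U_c$ and $Eb=(1-\eta)U_a$. Since $\eta(1-\eta)=1$, we obtain
$$Ec=-\eta U_b,\qquad Ev=v^{\otimes9}.$$
Thus $E$ expands a uniformly random letter into $R_{10}/3$ words on average.

The linear map $\tau$ with $\tau a=b$ and $\tau b=-c$ satisfies $\tau c=-a$ and $\tau v=-\eta v$. Take an optimal expansion of $v^{\otimes n}$, and apply an independent uniformly random element of $\{1,\tau,\tau^2\}$ in each position. The result is an expansion of a nonzero multiple of $v^{\otimes n}$ in which each word is uniformly distributed.

Now apply $E^{\otimes n}$. This gives an expansion of a nonzero multiple of $v^{\otimes 9n}$ whose expected number of words is at most $R_n(R_{10}/3)^n$. Hence
$$R_{9n}\le R_n(R_{10}/3)^n .$$
Taking $n$-th roots gives $r^9\le rR_{10}/3$.

The two steps give $r^8\le63$. By (B1), $\rho(F)\le\sqrt r\le63^{1/16}<2^{0.3736}$. ∎

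## 7. Consequences and scope

**The question of Qassim, Pashayan and Gosset.** For a linear code $\mathcal C\subseteq\mathbb F_2^m$ of dimension $d<m/2$, they define
$$\widehat{\mathcal C}=\sum_{x\in\mathcal C}(Z^{x_1}\otimes\cdots\otimes Z^{x_m})\,T^{\otimes m}.$$
They ask whether some such code satisfies
$$\frac{\log_2\chi(\widehat{\mathcal C})}{m-2d}<\frac{\log_23}{4}.$$
Every sufficiently long repetition code does. For that code, $d=1$ and $\widehat{\mathcal C}=(I+Z^{\otimes m})T^{\otimes m}$ is the image of $T^{\otimes m}$ under a free map. By Theorem 1, the quotient is at most $0.3953+O(1/m)$.

**Corollary 10.** An amplitude of a Clifford+$T$ circuit of size $S$ with $n$ $T$ gates can be computed exactly in time $2^{0.3953n}\,\mathrm{poly}(S)$ and space $\mathrm{poly}(S)$.

*Proof.* Since $\rho(T)<2^{0.3953}$, there is a fixed $n_0$ with $\chi(T^{\otimes n_0})\le2^{0.3953n_0}$. Fix such a decomposition. Once the stabilizer vectors are scaled to have entries in $\{0,\pm1,\pm i\}$, its coefficients can be taken in $\mathbb Q(e^{i\pi/4})$.

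Magic-state injection expresses the amplitude as the inner product of $T^{\otimes n}$ with an efficiently computable stabilizer vector. Inner products of stabilizer vectors can be computed exactly in polynomial time [BSS, BG]. Expand each block of $n_0$ qubits by the fixed decomposition, expand the fewer than $n_0$ remaining qubits in the computational basis, and sum the inner products one at a time. ∎

The gain for $T$ is exponential in $n$ but small in the exponent, and I do not claim a practical block size $n_0$. The bound $2\cdot3^{\lceil(n-1)/4\rceil}$ of Proposition 8 is fully explicit and holds for every single-qubit state. The true exponents remain unknown.
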